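\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage{hyperref}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bits}{\{0,1\}}
\newcommand{\Cond}{\mathrm{Cond}}
\DeclareMathOperator{\rank}{rank}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\title{Explicit affine dispersers of optimal degree in characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct, in deterministic polynomial time, a form of degree $O(\log n/\log r)$ in $n$ variables that vanishes on no $r$-dimensional subspace of $\C^n$. The construction works for every $r\ge(\log n)^C$, where $C$ is an absolute constant, and its degree is optimal up to a constant factor. In particular, it gives affine dispersers of \emph{constant} degree $O(1/\gamma)$ for dimension $n^\gamma$, for every $\gamma>0$. The classical algebraic constructions have degree about $n/r$. We also obtain multilinear rank extractors for $O(\log n/\log r)$ independent subspaces of any dimension $r\ge2$, which is again optimal up to a constant factor. Both results hold over every field of characteristic zero. The proof uses radial isotropic position to reduce linear independence to a tampering problem, which we solve with a non-malleable extractor.
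\end{abstract}

\section{Introduction}

A polynomial on $\F^n$ is an \emph{affine disperser for dimension $r$} if it is nonconstant on every $r$-dimensional affine subspace. This paper asks how small the degree of an explicit affine disperser can be. For a random polynomial of degree $d$, the threshold dimension is about $n^{1/(d-1)}$. Constant degree therefore suffices for every polynomially small dimension, and the problem is to achieve this without randomness.
\smallskip

\noindent\textbf{Linear subspaces of hypersurfaces.} If a homogeneous polynomial (a \emph{form}) vanishes on no $r$-dimensional linear subspace, then it is an affine disperser for dimension $r$. Over $\mathbb{R}$, a sum of squares has this property. Over an algebraically closed field there is no such shortcut, and we are asking for a hypersurface whose Fano scheme of $(r-1)$-planes is empty. The general hypersurface is well understood (see \cite{DM}), but the dimension count that handles it does not produce an example. The familiar examples do poorly. For instance, the Fermat hypersurface of any degree contains a subspace of dimension $\lfloor n/2\rfloor$.
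\smallskip

\noindent\textbf{Rank extractors for independent sources.} In linear-algebraic pseudorandomness, subspaces play the role of weak random sources and dimension plays the role of entropy \cite{FG}. The analogue of an extractor for $d$ independent sources is a $d$-linear map whose values on any product of $r$-dimensional subspaces span the whole target. With one output, this is a tensor having no $r\times\dots\times r$ block of zeros in any choice of bases. Here too, $O(\log n/\log r)$ sources suffice for a generic map.

\subsection{Previous work}

Over $\F_2$, random polynomials of degree $d$ are affine extractors for dimension $O(dn^{1/(d-1)})$, and this is essentially tight \cite{CT}; see also \cite{AGMR}. Bourgain \cite{Bou} gave explicit examples for dimension $\delta n$, of degree depending on $\delta$. Ben-Sasson and Kopparty \cite{BK} constructed dispersers from subspace polynomials, including a cubic for dimension about $2n/5$. Explicit extractors now reach logarithmic dimension \cite{Li}, but not with constant degree.

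Over large fields, Gabizon and Raz \cite{GR} used a polynomial of degree $2n-1$ that is nonconstant on every line. DeVos and Gabizon \cite{DG} obtained degree $O(n/r)$ for dimension $r$ from a lower bound on the dimension of a product of subspaces. Later work in this regime, such as \cite{BDL,Cha}, concentrates on the error and the output length.

Forbes and Guruswami \cite{FG} studied seedless rank condensers for two sources. They showed that the lossless bilinear ones are equivalent to rank-metric codes. These turn two sources of dimension $r$ in $\F^n$ into one of dimension $r^2$ in a space of dimension $\Theta(nr)$. Iterating them therefore does not increase the fraction of the ambient space that the source occupies.

\subsection{Our contributions}

We settle both problems in characteristic zero, up to a constant factor in the degree and in the number of sources.

Our main result (Theorem~\ref{thm:main}) gives, for every $r\ge(\log n)^C$, an explicit list of at least $n$ integer forms of degree $O(\log n/\log r)$ whose restrictions to every $r$-dimensional subspace are linearly independent. Every nonzero form in their span is thus an affine disperser for dimension $r$. On the way, we construct rank extractors for $O(\log n/\log r)$ sources, for every $r\ge2$ (Theorem~\ref{thm:multi}). Section~\ref{sec:exist} shows that $\log n/\log r$ is a lower bound in both problems.

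Each of our forms is a sum of products of Reed--Solomon evaluations, with one product for each edge of a fixed hypergraph. An unknown subspace $U$ turns the evaluations into vectors of the dual space $U^*$. For a suitable inner product on $U^*$, each of these vectors has average squared correlation at most $1/r$ with the others. We regard $U$ as an adversary who may replace each vertex of an edge by a correlated vertex, and we design the hypergraph so that this rarely produces a different edge. Most of the products are then nearly orthogonal, and a rank computation shows that their sum cannot vanish.

\subsection{Comparison with previous work}

For $r=n^\gamma$, our degree is $O(1/\gamma)$, compared with $O(n^{1-\gamma})$ in \cite{DG}. We know of no earlier explicit construction of constant degree that reaches every polynomial dimension, over any algebraically closed field. On the other hand, \cite{Bou,BK,DG} work over finite fields. Our proof uses a Hermitian inner product, and \emph{we do not resolve the problem over small finite fields}. Our constants are also large, so we say nothing about cubics or about the two-source problem of \cite{FG}.

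Several ingredients come from earlier work. The normalization is the radial isotropic position of Barthe \cite{Bar} and Forster \cite{For}. Rescaling followed by a diagonal dominance argument was used to bound ranks in \cite{BDWY}, and isotropic position was applied to locally correctable codes in \cite{DSW}. Our inner code follows Zuckerman's method of condensing and then walking on an expander \cite{Zuc}. Taking a fiber of a non-malleable extractor is an idea of Cheraghchi and Guruswami \cite{CG}, and the extractor we use is due to Li \cite{Li}. The last step uses the partial derivative matrix \cite{NW}. Our contribution is the reduction from rank extraction to tampering, together with a hypergraph that withstands the tampering which arises.

\section{Preliminaries}

Logarithms are to base two. Throughout, $n$ is sufficiently large and $2\le r\le n$. All $o(1)$ terms tend to zero with $n$, uniformly in $r$ and in the subspaces considered.

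\subsection{Rank extractors}

\begin{defn}
Forms $P_1,\dots,P_M$ of degree $d$ on $\F^n$ are a \emph{one-source rank extractor for dimension $r$} if their restrictions to every $r$-dimensional subspace are linearly independent polynomials. A list of $d$-linear forms $T_1,\dots,T_M$ on $(\F^n)^d$ is a \emph{$d$-source rank extractor for dimension $r$} if their restrictions to every product $U_1\times\dots\times U_d$ of $r$-dimensional subspaces are linearly independent.
\end{defn}

The degree-$d$ part of a form $P$ on an affine subspace $v+U$ is $P|_U$. Hence every nonzero linear combination of a one-source rank extractor is an affine disperser.

We call a construction \emph{explicit} if, in deterministic time $n^{O(1)}$, it outputs each form as a sum of products of linear forms with integer coefficients. When $d$ is constant, these can be expanded into monomials in polynomial time. It suffices to analyze integer forms over $\C$. Indeed, a counterexample over a field of characteristic zero involves finitely many field elements, and the field they generate embeds in $\C$.

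\subsection{Expanders, condensers and non-malleable extractors}

We use three known results. The first follows by taking a power of the Margulis--Gabber--Galil graph \cite[Section~8]{HLW}.

\begin{thm}\label{thm:exp}
There is a constant $A\ge1$ such that, for every power $q$ of $4$ and every $r\ge2$, there is an explicit $\Delta$-regular undirected multigraph on $q$ vertices with the following properties. The degree $\Delta$ is a power of $2$ with $r\le\Delta\le r^A$, and all nontrivial eigenvalues of the normalized adjacency matrix have absolute value at most $1/(10\sqrt r)$.
\end{thm}

The second is a condenser with a constant number of seeds. It builds on \cite{BKSSW,Raz}.

\begin{thm}[{\cite[Theorem~5.1]{Zuc}}]\label{thm:cond}
For all constants $\delta,\beta,\xi\in(0,1)$ there are constants $D$ and $c>0$ such that, for all large $m_0$, there is a polynomial-time computable map
\[\Cond:\bits^{m_0}\times[D]\to\bits^{m_1},\qquad cm_0\le m_1\le m_0/c,\]
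with the following property. If $y$ has min-entropy at least $\delta m_0$ and $i\in[D]$ is uniform and independent of $y$, then $\Cond(y,i)$ is $\xi$-close in statistical distance to a distribution of min-entropy at least $(1-\beta)m_1$.
\end{thm}

The third is a special case of Li's two-source non-malleable extractor.

\begin{thm}[\cite{Li}]\label{thm:nm}
There is a constant $\kappa_0>0$ such that, for all large $m$, there is a polynomial-time computable function $G$ on $\bits^m\times\bits^m$, with at least $\kappa_0m$ output bits, having the following property. Let $x_1,x_2$ be independent, each of min-entropy at least $0.9m$. Let $f_1,f_2:\bits^m\to\bits^m$ be maps, at least one of which has no fixed point. Then
\[\bigl(G(x_1,x_2),\,G(f_1(x_1),f_2(x_2))\bigr)\quad\text{is $2^{-\kappa_0m}$-close to}\quad\bigl(z,\,G(f_1(x_1),f_2(x_2))\bigr),\]
where $z$ is uniform and independent of $x_1,x_2$.
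\end{thm}

\subsection{Two rank bounds}

We write $\|\cdot\|_F$ for the Frobenius norm.

\begin{lemma}\label{lem:rank}
\begin{enumerate}
\item[(a)] If $H_0,H_1$ are Hermitian and $H_0\succeq\frac14I$, then $\dim\ker(H_0+H_1)\le16\|H_1\|_F^2$.
\item[(b)] If $V,V'$ have $k$ columns each and $J$ is a $k\times k$ matrix, then
\[\rank(VJV'^{\,T})\ge\rank J-(k-\rank V)-(k-\rank V').\]
\end{enumerate}
\end{lemma}
\begin{proof}
On the kernel of $H_0+H_1$ we have $v^*H_1v\le-\frac14\|v\|^2$. By the min-max principle, $H_1$ has at least $\dim\ker(H_0+H_1)$ eigenvalues that are at most $-\frac14$. This gives (a). Part (b) is Sylvester's rank inequality, applied twice.
\end{proof}

\section{Existential bounds}\label{sec:exist}

We first recall the standard bounds against which our constructions should be measured.

\begin{thm}\label{thm:lower}
If a $d$-source rank extractor for dimension $r$ exists over some field, then $d\ge\log n/\log r$. The same holds for a one-source rank extractor of degree $d$ over an algebraically closed field.
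\end{thm}
\begin{proof}
The case $d=1$ forces $r=n$, so let $d\ge2$ and suppose that $n>r^d$. Then $n\ge r^{d-1}+r$.

Given a $d$-linear form, choose $U_1,\dots,U_{d-1}$ arbitrarily. Vanishing on them imposes $r^{d-1}$ linear conditions on the last argument, which leaves room for $U_d$.

Next suppose that a form $P$ of degree $d$ vanishes on the span of independent vectors $v_1,\dots,v_j$, where $0\le j<r$. Expand $P(t_1v_1+\dots+t_jv_j+v)$ in the variables $t_i$. Its coefficients are at most $\binom{j+d-1}{d-1}\le r^{d-1}$ forms of positive degree in $v$. They have a common nonzero root in any complement of the span, because $n-j>r^{d-1}$. Adjoining this root and repeating gives an $r$-dimensional subspace on which $P$ vanishes.
\end{proof}

Conversely, vanishing on a fixed subspace imposes $\binom{r+d-1}{d}$ independent conditions on a form, while the Grassmannian has dimension $r(n-r)$. A general form thus vanishes on no $r$-dimensional subspace once $\binom{r+d-1}{d}>r(n-r)$. For $r\ge(\log n)^2$, this holds with $d=O(\log n/\log r)$. The corresponding condition for $d$-linear forms is $r^d>dr(n-r)$.

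\section{A hypergraph that resists tampering}

This section is purely combinatorial. Its goal is Lemma~\ref{lem:hyper}.

\subsection{Parameters}

We choose the constants in the following order. Put
\[\kappa=\min\{\kappa_0/2,\,1/40\},\qquad\eps=\kappa/8,\qquad\beta=1/(400A).\]
Apply Theorem~\ref{thm:cond} with $\delta=\eps/2$, this $\beta$, and $\xi=1/100$, to obtain $D$ and $c$. Repeating every seed the same number of times does not affect that theorem, so we may assume that
\[D\ge\max\{90,\ 24/(\beta c)\}.\]
Fix an integer $c_1\ge\max\{8/\eps,\,1/(\beta c)\}$.

Let $q$ be the least power of $4$ with $q\ge2n^2$, and set
\[m=c_1\log q,\qquad m_0=m-2\log q,\qquad b=\lfloor\kappa m\rfloor,\qquad K=2^{\eps m},\qquad\eta=2^{-\kappa m/2}.\]
Then $m=\Theta(\log n)$ and $m_0\ge m/2$. Let $m_1$ be the output length of $\Cond$ on $m_0$ bits, so that $m_1\ge cm/2$. These choices give
\begin{equation}\label{eq:par}
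q^2\le2^{\eps m/4},\qquad q\le2^b,\qquad\sqrt q\le2^{\beta m_1},\qquad m_1\ge A\log q.
\end{equation}

Our alphabet is $\Sigma=\F_q$. We identify it arbitrarily with the vertex set of the graph of Theorem~\ref{thm:exp}. Put $L=\lfloor m_1/\log\Delta\rfloor$ and $h=DL$. Since $\log r\le\log\Delta\le A\log r\le m_1$, there is a constant $c_2$ such that
\begin{equation}\label{eq:h}
L\ge\frac{m_1}{2A\log r},\qquad 90\le h,\qquad 2h\le\frac{c_2m}{\log r}.
\end{equation}

\subsection{The inner code}

A string $z\in\bits^{m_1}$ supplies $L$ edge labels, with any leftover bits ignored. It thus describes a walk $v_1(z),\dots,v_L(z)$ from a fixed starting vertex. Identify $[h]$ with $[D]\times[L]$, and choose distinct elements $\alpha_a\in\F_q$ for $a\in[h]$. This is possible because $h=O(\log n)$.

\begin{defn}[Inner code]
Write $x\in\bits^m$ as $(s,t,y)$, with $s,t\in\F_q$ and $y\in\bits^{m_0}$. For $a=(i,j)\in[h]$, define
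\[\pi_a(x)=v_j(\Cond(y,i))+s+\alpha_at\ \in\Sigma.\]
\end{defn}

For fixed $y$ and uniform $s,t$, the symbols $\pi_a(x)$ are uniform and pairwise independent. The next lemma is a weighted form of list recovery from any sixth of the coordinates.

\begin{lemma}\label{lem:inner}
Let $I\subseteq[h]$ with $|I|\ge h/6$. For $a\in I$, let $\varphi_a:\Sigma\to[0,1]$ have mean at most $1/r$. Then
\[\sum_{x\in\bits^m}\ \prod_{a\in I}\varphi_a(\pi_a(x))\le K.\]
\end{lemma}
\begin{proof}
We show that the sum over $y$ is at most $2^{\eps m/2}+1$ for each fixed $(s,t)$. By \eqref{eq:par}, this suffices. Translating the argument of $\varphi_a$ preserves its mean, so we may take $s=t=0$.

Call a seed $i$ \emph{rich} if $I$ contains at least $L/12$ pairs $(i,j)$. At least $D/12$ seeds are rich. For a rich seed, put
\[\Phi_i(z)=\prod_{j:(i,j)\in I}\varphi_{(i,j)}(v_j(z)).\]
Let $Q$ be the normalized adjacency matrix, and let $\Pi$ be the orthogonal projection onto the constant vectors. For $a\in I$, the operator norm satisfies
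\[\|\mathrm{diag}(\varphi_a)\,Q\|\le\|\mathrm{diag}(\varphi_a)\,\Pi\|+\|Q-\Pi\|\le(\E\varphi_a^2)^{1/2}+\frac1{10\sqrt r}\le\frac{1.1}{\sqrt r}\le r^{-1/4}.\]
The mean of $\Phi_i$ is obtained by applying $L$ matrices to the indicator vector of the starting vertex and then summing the entries. At least $L/12$ of these matrices are of the type just bounded, and the others equal $Q$. By \eqref{eq:par} and \eqref{eq:h},
\[\E_z\Phi_i(z)\le\sqrt q\;r^{-L/48}\le2^{\beta m_1}\,2^{-m_1/(96A)}\le2^{-3\beta m_1}.\]

Let $H$ be the set of $z$ such that $\Phi_i(z)>2^{-\beta m_1}$ for some rich $i$. By Markov's inequality, $H$ has density at most $D2^{-2\beta m_1}$. Let $B$ be the set of $y$ such that $\Cond(y,i)\in H$ for at least $D/24$ seeds $i$. If $|B|\ge2^{\eps m_0/2}$, then Theorem~\ref{thm:cond}, applied to the uniform distribution on $B$, gives
\[\frac1{24}\le\Pr[\Cond(y,i)\in H]\le\frac1{100}+D2^{-\beta m_1}.\]
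This is false for large $n$, so $|B|<2^{\eps m/2}$.

Each $y\in B$ contributes at most $1$ to the sum. For $y\notin B$, at least $D/24$ rich seeds have $\Cond(y,i)\notin H$. Such a $y$ contributes at most $2^{-\beta m_1D/24}\le2^{-m_0}$, so together they contribute at most $1$.
\end{proof}

\subsection{The hypergraph}

Let $g$ consist of the first $b$ output bits of the function $G$ of Theorem~\ref{thm:nm}. Then $g$ satisfies the conclusion of that theorem with error $2^{-2b}$.

\begin{defn}[The hypergraph]
Let $X_1=\bits^m$, and let $X_2\subseteq\bits^m$ consist of the strings whose last $2b$ bits are zero. Define
\[\Omega=\{(x_1,x_2)\in X_1\times X_2:\ g(x_1,x_2)=0\},\qquad N=|\Omega|.\]
Let $\A=\{1,2\}\times[h]$, and call $\{j\}\times[h]$ its $j$th \emph{block}. For $\omega=(x_1,x_2)\in\Omega$ and $a=(j,a_0)\in\A$, the $a$th \emph{vertex} of $\omega$ is $\omega_a=\pi_{a_0}(x_j)$.
\end{defn}

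We can list $\Omega$ in time $n^{O(1)}$. The unequal sizes of $X_1$ and $X_2$ will prevent an adversary from exchanging the two blocks.

\begin{lemma}\label{lem:outer}
The following statements hold.
\begin{enumerate}
\item[(a)] $N\ge2^{-b-1}|X_1||X_2|$.
\item[(b)] For uniform $\omega\in\Omega$, distinct $a,a'\in\A$, and $\sigma,\sigma'\in\Sigma$, we have $\Pr[\omega_a=\sigma,\ \omega_{a'}=\sigma']\le4/q^2$. In particular, $\Pr[\omega_a=\sigma]\le4/q$.
\item[(c)] Let $f_1,f_2$ be permutations of $X_1,X_2$ respectively, and let $f=(f_1,f_2)$. Then at most $12\cdot2^{-b}N$ elements $\omega\in\Omega$ satisfy $f(\omega)\in\Omega\setminus\{\omega\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call $Y_j\subseteq X_j$ \emph{large} if $|Y_j|\ge2^{-2b}|X_j|$. A large set has at least $2^{m-4b}\ge2^{0.9m}$ elements. Apply Theorem~\ref{thm:nm} with any $f_1$ that has no fixed point, and look only at the first component. For large $Y_1$ and $Y_2$, this gives
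\begin{equation}\label{eq:rect}
2^{-b-1}\le\Pr_{x\in Y_1\times Y_2}[g(x)=0]\le2^{-b+1}.
\end{equation}
Taking $Y_j=X_j$ proves (a).

The restriction defining $X_2$ affects only the part $y$ of a string $(s,t,y)$. The two conditions in (b) therefore define a rectangle $Y_1\times Y_2$ of density exactly $q^{-2}$ in $X_1\times X_2$, whether or not $a$ and $a'$ lie in the same block. Both of its sides are large, because $q\le2^b$. Now (b) follows from \eqref{eq:rect} and (a).

For (c), first count the $\omega$ whose first component lies in $Y_1=\{x_1:f_1(x_1)\ne x_1\}$. If $Y_1$ is not large, there are at most $2^{-2b}|X_1||X_2|$ of them. Otherwise, extend $f_1|_{Y_1}$ to a map on $\bits^m$ without fixed points, and extend $f_2$ arbitrarily. For uniform $x\in Y_1\times X_2$, the point $f(x)$ is uniform on $f_1(Y_1)\times X_2$, whose sides are large. Theorem~\ref{thm:nm} and \eqref{eq:rect} give
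\[\Pr[g(x)=0,\ g(f(x))=0]\le2^{-b}\Pr[g(f(x))=0]+2^{-2b}\le3\cdot2^{-2b}.\]
The same argument applies to the $\omega$ whose second component is moved. The total is at most $6\cdot2^{-2b}|X_1||X_2|$, which is at most $12\cdot2^{-b}N$ by (a).
\end{proof}

We now pass from permutations to the weighted tampering that a subspace will induce.

\begin{defn}
A \emph{kernel} is a symmetric function $w:\Sigma\times\Sigma\to[0,1]$ whose row sums are at most $q/r$. A set $S\subseteq\A$ is \emph{balanced} if $|S|=h$ and $S$ has at least $h/3$ elements in each block.
\end{defn}

The complement of a balanced set is balanced. Moreover, at least $9/10$ of the $h$-element subsets of $\A$ are balanced. Indeed, the number of elements in the first block has mean $h/2$ and variance at most $h/4$, so Chebyshev's inequality bounds the unbalanced fraction by $9/h\le1/10$.

\begin{lemma}\label{lem:hyper}
Let $S,S'$ be balanced, let $\tau:S\to S'$ be a bijection, and let $w_a$ be a kernel for each $a\in S$. Then
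\[\sum_{\substack{\omega,\omega'\in\Omega\\ \omega\ne\omega'}}\ \prod_{a\in S}w_a(\omega_a,\omega'_{\tau(a)})\le\eta N.\]
\end{lemma}
\begin{proof}
Let $S_{ij}$ be the set of $a\in S$ such that $a$ is in block $i$ and $\tau(a)$ is in block $j$. For $a=(i,a_0)$, write $\pi_a$ for $\pi_{a_0}$. Define a matrix on $X_i\times X_j$ by
\[W_{ij}(x,x')=\prod_{a\in S_{ij}}w_a\bigl(\pi_a(x),\pi_{\tau(a)}(x')\bigr).\]
The summand for $\omega=(x_1,x_2)$ and $\omega'=(x_1',x_2')$ is $\prod_{i,j}W_{ij}(x_i,x_j')$, and each factor lies in $[0,1]$. If $|S_{ij}|\ge h/6$, then all row and column sums of $W_{ij}$ are at most $K$. To see this, fix one argument and apply Lemma~\ref{lem:inner} to the other.

Suppose first that $|S_{11}|,|S_{22}|\ge h/6$, and discard the other two factors. The matrices $W_{11}/K$ and $W_{22}/K$ are doubly substochastic. Each is entrywise at most a doubly stochastic matrix, which is a convex combination of permutation matrices by Birkhoff's theorem. Lemma~\ref{lem:outer}(c) therefore bounds the sum by $12K^22^{-b}N$.

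Otherwise $|S_{jj}|<h/6$ for some $j$. Since $S$ and $S'$ both have at least $h/3$ elements in block $j$, we get $|S_{12}|,|S_{21}|\ge h/6$. Keep only these two factors, and extend the sum to all pairs of points of $X_1\times X_2$. The entries of $W_{12}$ add up to at most $K|X_2|$, and so do those of $W_{21}$. The sum is thus at most
\[K^2|X_2|^2=K^22^{-2b}|X_1||X_2|\le2K^22^{-b}N.\]
In both cases we are done, since $12K^22^{-b}\le24\cdot2^{-3\kappa m/4}\le\eta$ for large $n$.
\end{proof}

\section{Rank extractors for independent sources}\label{sec:multi}

\subsection{The construction}

Assign distinct integers $\nu(\sigma)\in[q]$ to the symbols $\sigma\in\Sigma$, and let
\[\ell_\sigma(v)=\sum_{j=1}^nv_j\,\nu(\sigma)^{j-1}\qquad(v\in\C^n).\]
A nonzero vector $v$ is a root of at most $n-1$ of these linear forms. Also assign distinct integers $\mu(\omega)\in[N]$ to the elements of $\Omega$.

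\begin{defn}\label{def:forms}
Let $d=2h$ and $M=\lceil N/2\rceil$. For $1\le k\le M$, define a $d$-linear form in vectors $v^{(a)}\in\C^n$, indexed by $a\in\A$, by
\[T_k\bigl((v^{(a)})_{a\in\A}\bigr)=\sum_{\omega\in\Omega}\mu(\omega)^{k-1}\prod_{a\in\A}\ell_{\omega_a}(v^{(a)}).\]
Let $P_k(v)=T_k(v,\dots,v)$.
\end{defn}

These forms are explicit, because $N\le2^{2m}=n^{O(1)}$. By \eqref{eq:h} and Lemma~\ref{lem:outer}(a),
\[d=O(\log n/\log r),\qquad M\ge2^{2m-3b-2}\ge2^m\ge\max\{n,\ r^{d/c_2}\}.\]
Consider a nontrivial linear combination of the $T_k$, or of the $P_k$. It is given by the same formula, with $\mu(\omega)^{k-1}$ replaced by $c_\omega=p(\mu(\omega))$ for a nonzero polynomial $p$ of degree less than $N/2$. Therefore
\begin{equation}\label{eq:wt}
|\{\omega:c_\omega\ne0\}|>N/2.
\end{equation}
We will show that such a combination is nonzero on every source.

\subsection{Analysis}

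The next lemma turns a subspace into a kernel. It is a consequence of radial isotropic position \cite{Bar,For}. For completeness, we prove it in Appendix~\ref{app}.

\begin{lemma}\label{lem:iso}
Let $U\subseteq\C^n$ have dimension $r$, and let $Z=\{\sigma:\ell_\sigma|_U=0\}$, so that $|Z|<n$. There is a Hermitian inner product on $U^*$ for which the unit vectors $u_\sigma=\ell_\sigma|_U/\|\ell_\sigma|_U\|$, $\sigma\notin Z$, satisfy
\[\sum_{\sigma\notin Z}u_\sigma u_\sigma^*=\frac{q-|Z|}{r}\,I.\]
Consequently, the function $w(\sigma,\sigma')=|\langle u_\sigma,u_{\sigma'}\rangle|^2$, taken to be $0$ if $\sigma$ or $\sigma'$ lies in $Z$, is a kernel.
\end{lemma}

\begin{lemma}\label{lem:tensor}
Let $S$ be balanced, and let $U_a\subseteq\C^n$ have dimension $r$ for each $a\in S$. Then the $N$ tensors $\bigotimes_{a\in S}\ell_{\omega_a}|_{U_a}$, $\omega\in\Omega$, span a space of dimension $(1-o(1))N$.
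\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:iso} to each $U_a$ to obtain a set $Z_a$ and a kernel $w_a$. By Lemma~\ref{lem:outer}(b), the fraction of $\omega$ with $\omega_a\in Z_a$ for some $a$ is at most $4hn/q=o(1)$. Discard these $\omega$, and scale the remaining tensors to unit length in the product inner product.

Their Gram matrix has the form $I+H_1$, where $H_1$ has zero diagonal. The $(\omega,\omega')$ entry of $H_1$ has squared absolute value $\prod_{a\in S}w_a(\omega_a,\omega'_a)$. Lemma~\ref{lem:hyper}, with $\tau$ the identity, gives $\|H_1\|_F^2\le\eta N$. Now apply Lemma~\ref{lem:rank}(a).
\end{proof}

Fix $r$-dimensional subspaces $U_a$ for all $a\in\A$, and fix a balanced set $S$. Restrict a nontrivial combination of the $T_k$ to $\prod_aU_a$. View the result as a matrix, with the factors in $S$ indexing the rows and the other factors indexing the columns. This matrix equals $V\,\mathrm{diag}(c_\omega)\,V'^{\,T}$, where the columns of $V$ and $V'$ are the tensors of Lemma~\ref{lem:tensor} for $S$ and for $\A\setminus S$. By Lemma~\ref{lem:rank}(b) and \eqref{eq:wt}, its rank is at least $N/2-o(N)$, so it is nonzero. This proves our first result.

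\begin{thm}\label{thm:multi}
There is an absolute constant $C$ such that the following holds for all sufficiently large $n$ and all $2\le r\le n$. The explicit forms $T_1,\dots,T_M$ are a $d$-source rank extractor for dimension $r$ over every field of characteristic zero, with
\[d\le C\,\frac{\log n}{\log r},\qquad M\ge\max\{n,\ r^{d/C}\}.\]
\end{thm}

\begin{rmk}
Any $d$-source rank extractor has $M\le r^d$. The number of outputs is therefore optimal up to the constant in the exponent.
\end{rmk}

\section{Passing to a single source}

We now turn to the forms $P_k$. Theorem~\ref{thm:multi} does not apply to them directly, because a nonzero multilinear form can have zero symmetrization. Once all arguments are equal, any vertex of one edge can be correlated with any vertex of another. This is why Lemma~\ref{lem:hyper} allows an arbitrary bijection $\tau$.

In this section we assume that $r\ge(\log n)^{c_3}$, where $c_3=\max\{5,\,8c_2/\kappa\}$. By \eqref{eq:h}, we have $d=O(\log n)$, so $\log d\le2\log\log n$ for large $n$. Hence $d\log d\le2c_2m/c_3\le\kappa m/4$, and
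\begin{equation}\label{eq:small}
h^4/r=o(1),\qquad d^{\,d}\eta\le2^{-\kappa m/4}=o(1).
\end{equation}

Fix an $r$-dimensional subspace $U$, and let $Z$, $u_\sigma$ and $w$ be as in Lemma~\ref{lem:iso}. Put $R=\binom{2h}{h}$. For $\omega\in\Omega$ and an $h$-element set $S\subseteq\A$, define
\[p_{\omega,S}=\prod_{a\in S}\ell_{\omega_a}|_U,\]
which is a form of degree $h$ on $U$.

\begin{lemma}\label{lem:sym}
The $RN$ forms $p_{\omega,S}$ span a space of dimension at least $(0.9-o(1))RN$.
\end{lemma}
\begin{proof}
Embed the forms of degree $h$ into $(U^*)^{\otimes h}$ by the linear map
\[y_1\cdots y_h\ \longmapsto\ \frac1{\sqrt{h!}}\sum_\rho y_{\rho(1)}\otimes\dots\otimes y_{\rho(h)}\qquad(y_i\in U^*),\]
where $\rho$ ranges over the permutations of $[h]$. In the induced inner product,
\begin{equation}\label{eq:per}
\langle y_1\cdots y_h,\ y_1'\cdots y_h'\rangle=\sum_\rho\prod_{i=1}^h\langle y_i,y'_{\rho(i)}\rangle.
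\end{equation}

Call $\omega$ \emph{good} if none of its vertices lies in $Z$ and $\sum_{a\ne a'}w(\omega_a,\omega_{a'})\le1/h^2$. By Lemma~\ref{lem:outer}(b), each term of this sum has mean at most $4/r$. The fraction of $\omega$ that are not good is therefore at most $8hn/q+16h^4/r=o(1)$.

For good $\omega$ and balanced $S$, let $\hat p_{\omega,S}=\prod_{a\in S}u_{\omega_a}$. This is a nonzero multiple of $p_{\omega,S}$. There are at least $(0.9-o(1))RN$ such pairs $(\omega,S)$. Write the Gram matrix of the $\hat p_{\omega,S}$ as $H_0+H_1$, where $H_0$ contains the entries with $\omega=\omega'$ and $H_1$ contains the others.

We first bound $H_0$. Fix a good $\omega$, and let $\Lambda:\C^{\A}\to U^*$ send the $a$th standard basis vector to $u_{\omega_a}$. Then $\|\Lambda^*\Lambda-I\|_F\le1/h$, so $\Lambda^*\Lambda\succeq(1-1/h)I$. It follows that
\[(\Lambda^{\otimes h})^*\Lambda^{\otimes h}\succeq(1-1/h)^hI\succeq\tfrac14I.\]
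By \eqref{eq:per}, the squarefree monomials of degree $h$ in the standard basis of $\C^\A$ are orthonormal. The map $\Lambda^{\otimes h}$ sends the monomial indexed by $S$ to $\hat p_{\omega,S}$. So the block of $H_0$ belonging to $\omega$ is at least $\frac14I$, and hence $H_0\succeq\frac14I$.

We next bound $H_1$. By \eqref{eq:per} and the Cauchy--Schwarz inequality,
\[|\langle\hat p_{\omega,S},\hat p_{\omega',S'}\rangle|^2\le h!\sum_{\tau:S\to S'}\ \prod_{a\in S}w(\omega_a,\omega'_{\tau(a)}),\]
where $\tau$ ranges over bijections. Sum this over $\omega\ne\omega'$, applying Lemma~\ref{lem:hyper} for each triple $(S,S',\tau)$. Since $R\,h!\le(2h)^h$, we obtain from \eqref{eq:small} that
\[\|H_1\|_F^2\le(R\,h!)^2\eta N\le d^{\,d}\eta N=o(N).\]
Lemma~\ref{lem:rank}(a) completes the proof.
\end{proof}

Let $P=\sum_\omega c_\omega\prod_{a\in\A}\ell_{\omega_a}$ be a nontrivial combination of the $P_k$. For $v,v'\in U$, the part of $P(v+v')$ that has degree $h$ in each of $v$ and $v'$ is
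\[\sum_{\omega\in\Omega}\ \sum_{|S|=h}c_\omega\,p_{\omega,S}(v)\,p_{\omega,\A\setminus S}(v').\]
Its coefficient matrix is $VJV^T$. Here the $RN$ columns of $V$ are the coefficient vectors of the $p_{\omega,S}$. The matrix $J$ has the entry $c_\omega$ in position $\bigl((\omega,S),(\omega,\A\setminus S)\bigr)$ and zeros elsewhere. Thus $J$ is a permutation matrix times a diagonal matrix, and $\rank J>RN/2$ by \eqref{eq:wt}. Lemmas~\ref{lem:rank}(b) and~\ref{lem:sym} give
\[\rank(VJV^T)\ge\bigl(0.5-2\cdot0.1-o(1)\bigr)RN>0.\]
In particular, $P|_U\ne0$. We have arrived at our main theorem.

\begin{thm}[Main]\label{thm:main}
There is an absolute constant $C$ such that the following holds for all sufficiently large $n$ and all $(\log n)^C\le r\le n$. The explicit integer forms $P_1,\dots,P_M$, where $M\ge n$, have degree
\[d\le C\,\frac{\log n}{\log r},\]
and over every field $\F$ of characteristic zero their restrictions to every $r$-dimensional subspace of $\F^n$ are linearly independent. In particular, every nontrivial linear combination of them vanishes on no $r$-dimensional subspace and is an affine disperser for dimension $r$.
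\end{thm}

By Theorem~\ref{thm:lower}, the degree is optimal up to the factor $C$. For $r=\lceil n^\gamma\rceil$ it is at most $C/\gamma$.

\begin{rmk}
For fixed $n$ and $r$, the conclusions of Theorems~\ref{thm:multi} and~\ref{thm:main} are first-order statements about an algebraically closed field. They therefore also hold over all fields whose characteristic lies outside a finite set depending on $n$ and $r$. Our proof gives no useful bound on this set.
\end{rmk}

\section{Open questions}

We close with three questions that our method leaves open.
\begin{itemize}
\itemsep=0ex
\item Are there explicit affine dispersers of constant degree for dimension $n^\gamma$, for every $\gamma>0$, over $\F_2$ or over its algebraic closure? A different argument would have to replace Lemma~\ref{lem:iso}.
\item Can the constant $C$ in the degree be brought down to $1+o(1)$? At the other extreme, is there an explicit complex cubic that vanishes on no subspace of dimension $n^{1/2+o(1)}$?
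\item Can constant-degree forms be constructed so that $r^{\Omega(1)}$ of them remain \emph{algebraically} independent on every subspace of dimension $r=n^\gamma$?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AGMR} O.~Alrabiah, J.~Goodman, J.~Mosheiff, and J.~Ribeiro. Low-degree polynomials are good extractors. arXiv:2405.10297, 2024.

\bibitem{BDWY} B.~Barak, Z.~Dvir, A.~Wigderson, and A.~Yehudayoff. Rank bounds for design matrices with applications to combinatorial geometry and locally correctable codes. In \emph{Proceedings of STOC}, 2011.

\bibitem{BKSSW} B.~Barak, G.~Kindler, R.~Shaltiel, B.~Sudakov, and A.~Wigderson. Simulating independence: New constructions of condensers, Ramsey graphs, dispersers, and extractors. In \emph{Proceedings of STOC}, 2005.

\bibitem{Bar} F.~Barthe. On a reverse form of the Brascamp--Lieb inequality. \emph{Inventiones Mathematicae}, 134:335--361, 1998.

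\bibitem{BK} E.~Ben-Sasson and S.~Kopparty. Affine dispersers from subspace polynomials. \emph{SIAM Journal on Computing}, 41(4):880--914, 2012.

\bibitem{Bou} J.~Bourgain. On the construction of affine extractors. \emph{Geometric and Functional Analysis}, 17(1):33--57, 2007.

\bibitem{BDL} J.~Bourgain, Z.~Dvir, and E.~Leeman. Affine extractors over large fields with exponential error. arXiv:1401.6189, 2014.

\bibitem{Cha} E.~Chattopadhyay. Near-optimal affine extractors over polynomial-sized fields. arXiv:2612.20055, 2026.

\bibitem{CG} M.~Cheraghchi and V.~Guruswami. Non-malleable coding against bit-wise and split-state tampering. In \emph{Proceedings of TCC}, 2014.

\bibitem{CT} G.~Cohen and A.~Tal. Two structural results for low degree polynomials and applications. In \emph{Proceedings of RANDOM}, 2015. arXiv:1404.0654.

\bibitem{DM} O.~Debarre and L.~Manivel. Sur la vari\'et\'e des espaces lin\'eaires contenus dans une intersection compl\`ete. \emph{Mathematische Annalen}, 312:549--574, 1998.

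\bibitem{DG} M.~DeVos and A.~Gabizon. Simple affine extractors using dimension expansion. In \emph{Proceedings of CCC}, 2010.

\bibitem{DSW} Z.~Dvir, S.~Saraf, and A.~Wigderson. Breaking the quadratic barrier for 3-LCC's over the reals. In \emph{Proceedings of STOC}, 2014.

\bibitem{FG} M.~A. Forbes and V.~Guruswami. Dimension expanders via rank condensers. In \emph{Proceedings of RANDOM}, 2015. arXiv:1411.7455.

\bibitem{For} J.~Forster. A linear lower bound on the unbounded error probabilistic communication complexity. \emph{Journal of Computer and System Sciences}, 65(4):612--625, 2002.

\bibitem{GR} A.~Gabizon and R.~Raz. Deterministic extractors for affine sources over large fields. \emph{Combinatorica}, 28(4):415--440, 2008.

\bibitem{HLW} S.~Hoory, N.~Linial, and A.~Wigderson. Expander graphs and their applications. \emph{Bulletin of the AMS}, 43(4):439--561, 2006.

\bibitem{Li} X.~Li. Two source extractors for asymptotically optimal entropy, and (many) more. In \emph{Proceedings of FOCS}, 2023. arXiv:2303.06802.

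\bibitem{NW} N.~Nisan and A.~Wigderson. Lower bounds on arithmetic circuits via partial derivatives. \emph{Computational Complexity}, 6(3):217--234, 1997.

\bibitem{Raz} R.~Raz. Extractors with weak random seeds. In \emph{Proceedings of STOC}, 2005.

\bibitem{Zuc} D.~Zuckerman. Linear degree extractors and the inapproximability of Max Clique and Chromatic Number. \emph{Theory of Computing}, 3:103--128, 2007.

\end{thebibliography}

\appendix
\section{Proof of Lemma~\ref{lem:iso}}\label{app}

\begin{proof}
Identify $U^*$ with $\C^r$, and write $y_\sigma=\ell_\sigma|_U$ for $\sigma\notin Z$. There are $q'=q-|Z|>nr$ of these vectors, all nonzero. A hyperplane of $U^*$ is the annihilator of a nonzero vector of $U$, so it contains at most $n-1$ of them.

For a unit vector $z\in\C^r$, the $n$th smallest of the numbers $|\langle y_\sigma,z\rangle|$ is therefore positive. It depends continuously on $z$, so it is bounded below by some $\theta>0$.

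Consider the function
\[F(B)=\sum_{\sigma\notin Z}\log\|By_\sigma\|\qquad(B\in\mathrm{SL}_r(\C)).\]
Let $s\ge1$ be the largest singular value of $B$, with right singular vector $z$. Since $\|By\|\ge s|\langle y,z\rangle|$, all but at most $n-1$ indices satisfy $\|By_\sigma\|\ge s\theta$. Since $\det B=1$, every index satisfies $\|By_\sigma\|\ge s^{-(r-1)}\|y_\sigma\|$. Hence
\[F(B)\ge\bigl(q'-(n-1)r\bigr)\log s-C_U,\]
where $C_U$ does not depend on $B$. The coefficient of $\log s$ is positive, so $F$ attains its minimum at some $B$.

Use $B$ to change coordinates on $U^*$, so that $u_\sigma=By_\sigma/\|By_\sigma\|$. For a traceless Hermitian matrix $H$, the derivative of $F(\exp(tH)B)$ at $t=0$ must vanish. This says that $\sum_\sigma u_\sigma^*Hu_\sigma=0$ for every such $H$. So $\sum_\sigma u_\sigma u_\sigma^*$ is a scalar matrix, and taking traces shows that it equals $(q'/r)I$.

Finally, $w$ is symmetric and takes values in $[0,1]$. For $\sigma\notin Z$,
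\[\sum_{\sigma'}w(\sigma,\sigma')=u_\sigma^*\Bigl(\sum_{\sigma'\notin Z}u_{\sigma'}u_{\sigma'}^*\Bigr)u_\sigma=\frac{q'}r\le\frac qr.\]
The rows indexed by $Z$ are zero, so $w$ is a kernel.
\end{proof}

\end{document}
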